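# Stabilizer states and communication distance

Claude

*Autonomous unpublished manuscript*

## Abstract

This work asks how far classical information must travel in order to mimic Pauli measurements on a graph state. Barrett, Caves, Eastin, Elliott, and Pironio showed that on some graphs with $n$ nodes it must cross about $n/6$ edges. Meyer, Grosshans, and Markham raised this to $n/4$.

We show that the correct constant is $1/2$. The largest communication distance needed by an $n$-qubit graph state is either $\lceil n/2\rceil-2$ or $\lceil n/2\rceil-1$. The lower bound comes from a ring, whose correlations cannot be reproduced even if every party knows all but four of the measurement choices. We also give a model of distance $\lfloor n/2\rfloor$ for arbitrary local measurements on any graph state.

Finally, we turn to particular graphs. We find the communication distance of every tree exactly; for the one-dimensional cluster state it is $\lfloor (n+1)/4\rfloor$. For cluster states in two or more dimensions we find it to within two edges. On the $L\times L$ lattice it is about $3L/2$, and models that fall just short of this distance have constant error.

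# 1 Preliminaries

## 1.1 Introduction and overview

One way to gauge quantum correlations is to start from a local-hidden-variable (LHV) table and ask how much classical communication must be added before it agrees with quantum mechanics [3, 4]. For graph states there is a natural way to ration the communication: each qubit sits at a node, and a message may cross at most $d$ edges. Barrett *et al.* [2], in work expanded in Elliott's thesis [1], found that $d=1$ suffices for the product of all outcomes of a Pauli measurement, but not for products over subsets. For these, a ring of $n$ qubits needs $d$ of at least about $n/6$. The thesis also gives a model that always succeeds, but its messages span the whole graph.

The ring argument later became the basis for separations between classical and quantum shallow circuits and distributed algorithms [5–7]. Meyer, Grosshans, and Markham [8] extended it by stretching the edges of a graph into chains. Their smallest such example is a chain of $4d+3$ qubits that defeats distance $d$. This gives $n/4$, the best published bound we know of for Pauli measurements. They also give a CHSH-type inequality for a single stretched edge, but it requires non-Pauli settings. Related constructions yield self-tests that tolerate communication [9, 10].

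The Pauli bounds just described rest on a GHZ paradox among three places, arranged so that no party sees the choices at two of them. Three disjoint balls of radius $d$ contain at least $3(d+1)$ nodes, so no such arrangement can pass $n/3$. To go further we need a paradox that survives when every party sees almost everything.

Section 2 supplies one. We encode $X$ and $Y$ measurements around a cycle as a walk on the integers modulo 3. We then add up the resulting parity constraints with weights from the field of four elements, chosen so that every party with a small blind spot drops out of the sum. On the ring this forces $d\ge\lceil n/2\rceil-2$, which is within two of the diameter.

Section 3 constructs models. A universal model reproduces all local measurements on any graph state with $d\le\lfloor n/2\rfloor$, and a second model is optimal on every tree. Together with Section 2, these give our main result, Theorem 4, which confines the worst case over all graphs to two consecutive integers. They also settle the cluster states.

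To our knowledge, Lemma 2 and Theorems 1–5 are new, except for the lower bound in Theorem 3. That bound is Lemma 3, which is the GHZ argument of Refs. [2, 5, 8] stated for an arbitrary graph. Lemma 1 restates the table of Refs. [1, 2], and the cubic sign formula used in Subsec. 2.1 appears in Ref. [7]. Lemma 2 can be viewed as a many-party relative of the Mermin–Peres square [11], and closed rings of single-qubit teleportations were used for circuit lower bounds in Ref. [12]. Playing sums modulo 3 against parities in an extension field is an idea from Ref. [13]. Letting a well-informed party sample from a conditional distribution is a standard device; see, for example, Ref. [14].

## 1.2 Conventions

As in Ref. [1], binary vectors are row vectors, and $=_2$ and $=_3$ denote equality modulo 2 and 3. A graph $G$ has adjacency matrix $\Gamma$, and $\mathcal N(j)$ is the neighborhood of node $j$. Distances are measured in $G$. An *arc* of a cycle is a set of consecutive nodes. The outcome of a calculation is highlighted as a **Result**, and three of the longer proofs are placed in appendices.

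## 1.3 Definite submeasurements

The graph state $|G\rangle$ is stabilized by $g_j=X_j\prod_{k\in\mathcal N(j)}Z_k$. For a binary vector $a$, write

$$\prod_j g_j^{a_j}=(-1)^{\sigma(a)}P(a),$$

where $P(a)$ is the Pauli product with binary representation $(a\,|\,a\Gamma)$. Moving each $X$ to the left of the $Z$'s and using $XZ=-iY$ gives

$$\sigma(a)=_2 e(a)+\tfrac12\,o(a). \tag{1}$$

Here $e(a)$ counts the edges, and $o(a)$ the nodes of odd degree, in the subgraph induced by the support of $a$. We set $\pi_j(a)=1$ if $P(a)_j\ne I$, and $\pi_j(a)=0$ otherwise.

A *setting* $M$ assigns $X$, $Y$, or $Z$ to each node. A party asked to make no measurement can measure $Z$ and discard the outcome. Define the vector space

$$K_M=\{a : P(a)_j\in\{I,M_j\}\text{ for all } j\}.$$

For $a\in K_M$, the submeasurement $P(a)$ is *definite*, with outcome $(-1)^{\sigma(a)}$. Every other submeasurement of $M$ is uniformly random. On $K_M$ we have $P(a)P(a')=P(a+a')$, so $\sigma$ and all the $\pi_j$ are linear there.

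## 1.4 Communication models

In a *model of distance $d$*, the output of each node is a function of shared random variables and of the measurement choices within distance $d$ of that node. The *error* of a model is the largest total variation distance, over all settings, between its output distribution and the quantum one. The *communication distance* $d(G)$ is the least $d$ for which some model has zero error.

**Lemma 1.** *We have $d(G)\le d$ if and only if there are bits $f_j(M)$, each depending only on the choices within distance $d$ of $j$, such that*

$$\sum_j\pi_j(a)f_j(M)=_2\sigma(a)\qquad\text{for all } M \text{ and all } a\in K_M. \tag{2}$$

*Proof.* An exact model satisfies these finitely many conditions with probability one. Fix a value of the shared variables for which it does, and write the outputs as $(-1)^{f_j}$.

Conversely, choose a uniformly random binary vector $z$. Assign $(-1)^{z_j}$ to $Z_j$, assign $(-1)^{(z\Gamma)_j}$ to $X_j$, and assign their product to $Y_j$. This table gives the Pauli product $(r_1|r_2)$ the value $(-1)^{(r_1\Gamma+r_2)z^T}$, which is $+1$ for definite submeasurements and uniformly random for the rest. Let node $j$ flip its entry when $f_j=1$. By Eq. (2), every submeasurement then has the correct mean, and these means determine the distribution. ∎

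# 2 Lower bounds on the communication distance

## 2.1 Measurements from walks

Let $C$ be an induced cycle of $G$ of length $\ell$. Label its nodes by integers modulo $\ell$, and let edge $i$ join nodes $i-1$ and $i$. A *step sequence* is a sequence of signs $s_i=\pm1$, indexed by all the integers, with

$$s_{i+\ell}=-s_i .$$

It defines a setting $M(s)$. Node $j$ of $C$ measures $X$ if $s_{j+1}=-s_j$ and $Y$ if $s_{j+1}=s_j$, while all nodes off $C$ measure $Z$. Put $\epsilon_j=1$ if $j$ measures $X$, and $\epsilon_j=0$ if it measures $Y$. The steps change sign an odd number of times in one circuit, so $\sum_{j\in C}\epsilon_j=_2 1$.

Now define

$$\chi_j=_3 s_{j+1}+s_{j+2}+\dots+s_{j+\ell}. \tag{3}$$

Then $\chi_j-\chi_{j-1}=_3-2s_j=_3 s_j$. Thus $\chi$ is a walk modulo 3, which turns back at each $X$ and goes straight on at each $Y$.

Let $a_j=1$ if $\chi_j\neq_3 0$ and $a_j=0$ otherwise. This is well defined on $C$ because $\chi_{j+\ell}=_3-\chi_j$. Off $C$ we put $a_j=0$. At a turn, $\chi_{j-1}=_3\chi_{j+1}$, so $a_{j-1}+a_{j+1}=_2 0$. At a straight passage, $\chi_{j-1},\chi_j,\chi_{j+1}$ are distinct, so $a_{j-1}+a_{j+1}=_2a_j$. These are exactly the conditions for $a$ to lie in $K_{M(s)}$.

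It remains to find the sign. By Eq. (1), a maximal run of $m\ge2$ ones contributes $m=_2m-2$, an isolated one contributes nothing, and the all-ones vector contributes $\ell$. Hence

$$\sigma(a)=_2\sum_{j\in C} a_{j-1}a_ja_{j+1}.$$

If $a_j=a_{j+1}=1$, the conditions above give $a_{j-1}=\epsilon_j$. Also, $a_j$ and $a_{j+1}$ never vanish together. Therefore

$$a_{j-1}a_ja_{j+1}=\epsilon_ja_ja_{j+1}=_2\epsilon_j(1+a_j+a_{j+1}).$$

Summing over $j$ gives the following.

**Result.** *For every step sequence, $P(a)$ is a definite submeasurement of $M(s)$, and*

$$\sigma(a)=_2 1+\sum_{j\in C}a_j(\epsilon_j+\epsilon_{j-1}). \tag{4}$$

Nearest-neighbor communication can supply the sum in Eq. (4). The difficulty lies in the constant 1.

## 2.2 Cycles that defeat a model

A *marking* of $C$ is a sequence $c_i\in\{0,+1,-1\}$ with $c_{i+\ell}=-c_i$. Edge $i$ is *marked* if $c_i\neq0$. An arc $\{p,p+1,\dots,q\}$ is *mixed* if both signs occur among $c_{p+1},\dots,c_q$. This property is unchanged when the labels are shifted by $\ell$.

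**Lemma 2.** *Let $C$ be an induced cycle of $G$ with $k$ marked edges, and let $d\ge1$. Suppose that for each node $v$ on or adjacent to $C$ there is a mixed arc, all of whose nodes are farther than $d$ from $v$. Then every model of distance $d$ has error at least $2^{-k}$.*

*Proof.* Consider the $2^k$ step sequences that have $s_i=+1$ on each unmarked edge $i\in\{1,\dots,\ell\}$. Fix the shared variables, and write the outputs as $(-1)^{f_v}$. Suppose the model gives the correct value of $P(a)$ for all $2^k$ sequences.

For $v\in C$ we have $\pi_v(a)=a_v$. For $v\notin C$ we have $\pi_v(a)=_2\sum_{j\in\mathcal N(v)\cap C}a_j$. Equations (2) and (4) therefore give an identity of the form

$$1=_2\sum_{\text{terms}}h(s)\,a_j(s). \tag{5}$$

In each term, either $h=f_v$ for a node $v$ equal or adjacent to $j$, or $h=\epsilon_j+\epsilon_{j-1}$, in which case we take $v=j$. In both cases $h$ depends only on choices within distance $d$ of $v$, and $j$ lies within that distance. So each term comes with a mixed arc that avoids $j$ and whose choices do not affect $h$.

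Read Eq. (5) in the field $\{0,1,\omega,\omega^{-1}\}$, where $1+1=0$, $\omega^3=1$, and $\omega+\omega^{-1}=1$. In this field

$$a_j=\omega^{\chi_j}+\omega^{-\chi_j}.$$

Introduce the weight

$$w(s)=\prod_{i=j+1}^{j+\ell}\omega^{c_is_i}.$$

It does not depend on $j$, because $c_is_i$ has period $\ell$. Multiply Eq. (5) by $w(s)$ and sum over the $2^k$ sequences. The left side becomes $(\omega+\omega^{-1})^k=1$.

By Eq. (3), each term on the right splits into two sums,

$$\sum_s h(s)\prod_{i=j+1}^{j+\ell}\omega^{(c_i+1)s_i}
\qquad\text{and}\qquad
\sum_s h(s)\prod_{i=j+1}^{j+\ell}\omega^{(c_i-1)s_i}. \tag{6}$$

Label the mixed arc of this term so that it lies strictly between $j$ and $j+\ell$. It contains an edge $i$ with $c_i=-1$. Reversing the step $s_i$, together with its translates by $\ell$, leaves the first product in Eq. (6) unchanged. It alters the measurements only at nodes $i-1$ and $i$, which lie in the arc, so it leaves $h$ unchanged too. The first sum therefore cancels in pairs. The arc also contains an edge with $c_i=+1$, which cancels the second sum in the same way.

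We have reached $1=0$. So for every value of the shared variables, at least one of the $2^k$ sequences gets an outcome that quantum mechanics forbids. Some sequence gets such an outcome with probability at least $2^{-k}$. ∎

## 2.3 Three distant nodes

For graphs without suitable cycles we use the GHZ paradox. Let $\tau(G)$ be the least $d\ge0$ such that no three nodes are pairwise more than $2d$ apart.

**Lemma 3.** *For every connected graph, $d(G)\ge\tau(G)$.*

The proof is given in Appendix A. In particular, $d(G)\geq 1$ for every connected graph with at least three nodes, as is well known [15].

## 2.4 Rings

**Theorem 1.** *The ring $C_n$ satisfies $d(C_n)\ge\lceil n/2\rceil-2$. Moreover, for $1\le d\le (n-6)/2$, every model of distance $d$ has error at least*

$$2^{-2-2n/(n-2d-3)}.$$

*Proof.* For $n\le4$ there is nothing to prove, and for $n=5,6$ we use Lemma 3. Otherwise take $d=\lceil n/2\rceil-3\ge1$. Each node is blind to an arc of $t=n-2d-1\ge4$ nodes. Put $c_i=(-1)^i$ for $1\le i\le n$, and extend by $c_{i+n}=-c_i$. No three consecutive $c_i$ are equal, so every arc of four nodes is mixed, and Lemma 2 applies.

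For the second claim we have $t\ge5$. Let $m=\lfloor (t-1)/2\rfloor\ge2$, and let $k$ be the least odd integer with $k\ge n/m$. Since $k\le n\le km$, we can mark $k$ edges so that successive marks are at most $m$ apart. Give the marks alternating signs, which is consistent with $c_{i+n}=-c_i$ because $k$ is odd. An arc of $t$ nodes has at least $2m$ edges, so it contains two successive marks and is mixed. Finally, $k<n/m+2\le 2n/(n-2d-3)+2$. ∎

Thus, for each fixed $\eta>0$, the error stays above a positive constant for all large $n$ and all $d\le(\tfrac12-\eta)n$.

The theorem also sharpens the separation of Ref. [6]. The ring state can be prepared in two rounds of quantum communication between neighbors [6]. Producing a permitted outcome with certainty takes at least $\lceil n/2\rceil-2$ classical rounds, while after $\lfloor n/2\rfloor$ rounds every party knows the entire input.

# 3 Optimal communication models

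## 3.1 Universal model

The universal model of Ref. [1] has one special party, who hears from everybody and then sends out corrections. We can do without the return trip by using a different special party for each piece of the graph.

For a set of nodes $W$ that induces a connected subgraph, define

$$r(W)=\min_{v\in W}\max_{u\in W}\operatorname{dist}(u,v),$$

and let $R(G)$ be the largest value of $r(W)$. A center of a spanning tree of $W$ shows that $r(W)\le\lfloor|W|/2\rfloor$.

**Theorem 2.** *Arbitrary local measurements on $|G\rangle$, including POVMs, are reproduced exactly by a model of distance $R(G)\le\lfloor n/2\rfloor$.*

*Proof.* Let $|W\rangle$ be the graph state of the subgraph induced by $W$. We show by induction on $|W|$ that measurements on $|W\rangle$ can be simulated with each node using only choices in $W$ within distance $R(G)$. The empty set is trivial. If $W$ is disconnected, the state is a product and we treat the components independently.

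Otherwise choose $v$ attaining $r(W)$. We have

$$|W\rangle=\frac1{\sqrt2}\sum_{z=0,1}|z\rangle_v\otimes\Big(\prod_{u\in\mathcal N(v)\cap W}Z_u^{\,z}\Big)|W\setminus v\rangle .$$

So the outcomes on $W\setminus v$ can be generated by drawing a shared random bit $z$, conjugating the measurements of the neighbors of $v$ by $Z^z$, and measuring $|W\setminus v\rangle$. Anyone who knows a node's choice also knows its conjugated choice. The inductive hypothesis therefore simulates these outcomes.

Node $v$ sees every choice in $W$ and knows the shared variables, so it can compute all the other outputs in $W$. It uses a fresh shared variable to draw its own output from the quantum distribution conditioned on them. ∎

## 3.2 Trees and 1D cluster states

On a tree, Pauli measurements can be handled by two central parties who never hear from each other. This is enough to match Lemma 3.

**Theorem 3.** *Every tree satisfies $d(T)=\tau(T)$. In particular, the one-dimensional cluster state on $n$ qubits has communication distance exactly $\lfloor (n+1)/4\rfloor$.*

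The model is constructed in Appendix B. The formula for chains follows because a chain has three nodes pairwise more than $2d$ apart exactly when $n\ge4d+3$. The chains of Ref. [8] are therefore the shortest possible for every $d$.

Applying Lemma 3 to three nodes of a longest geodesic, and Theorem 2 for the upper bound, gives the following.

**Corollary 1.** *A connected graph of diameter $\delta$ satisfies $\lfloor(\delta+2)/4\rfloor\le d(G)\le\delta$. Chains attain the lower bound, and rings come within two of the upper bound.*

## 3.3 The worst graph on $n$ nodes

Let $D(n)$ be the largest value of $d(G)$ over graphs with $n$ nodes. One case needs a small improvement on Theorem 2, which we prove in Appendix C.

**Lemma 4.** *For even $n\ge4$, we have $d(C_n)\le n/2-1$.*

We can now state our main result.

**Theorem 4.** *For every $n\ge3$,*

$$\left\lceil\frac n2\right\rceil-2\;\le\; d(C_n)\;\le\; D(n)\;\le\;\left\lceil\frac n2\right\rceil-1 .$$

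*Proof.* The lower bound is Theorem 1. For odd $n$, the upper bound is Theorem 2.

Let $n$ be even. Every connected set with fewer than $n$ nodes has $r(W)\le n/2-1$. So Theorem 2 suffices unless $G$ is connected and has radius $n/2$. In that case every spanning tree has radius $n/2$, and is therefore a path. A node of degree three or more would keep its degree in some spanning tree, so $G$ is a chain or a ring. Chains are covered by Theorem 3, since $\lfloor(n+1)/4\rfloor\le n/2-1$, and rings are covered by Lemma 4. ∎

## 3.4 Cluster states in higher dimensions

Consider the cluster state on the box $\{0,\dots,\ell_1\}\times\dots\times\{0,\dots,\ell_p\}$, where $p\ge2$ and $2\le\ell_1\le\dots\le\ell_p$. Define

$$\Delta=\ell_1+\dots+\ell_{p-1}+\lceil\ell_p/2\rceil .$$

**Theorem 5.** *This cluster state satisfies $\Delta-2\le d(G)\le\Delta$, and the upper bound holds for arbitrary local measurements. Every model of distance $1\le d\le\Delta-3$ has error at least $2^{-2^{p+1}}$.*

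*Proof.* Let $W$ be connected. If it contains a node with last coordinate $\lfloor\ell_p/2\rfloor$, that node is within $\Delta$ of the whole box. Otherwise $W$ lies on one side of this hyperplane, where all distances are less than $\Delta$. Hence $R(G)\le\Delta$, and Theorem 2 applies.

For the lower bound, follow a Hamiltonian cycle of the $p$-cube along the edges of the box. This gives a cycle $C$ through all $2^p$ corners. It is induced, because every side has length at least two. At each corner, mark the two edges of $C$ that meet there with opposite signs. These pairs are disjoint, so $k=2^{p+1}$. Each corner and its two neighbors on $C$ form a mixed arc.

A node of $C$ lies on an edge of the box, say in direction $i$. Its farthest corner is then at distance at least

$$\ell_1+\dots+\ell_p-\lfloor\ell_i/2\rfloor\ge\Delta .$$

So each node on or adjacent to $C$ is at distance at least $\Delta-2$ from every node of some mixed arc. Lemma 2 gives the error bound, and with it $d(G)\ge\Delta-2$ when $\Delta\ge4$. The remaining case, $\Delta=3$, follows from Lemma 3. ∎

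For the $L\times L$ lattice, $\Delta=\lceil 3(L-1)/2\rceil$. At distance $\Delta$ every local measurement can be simulated perfectly. Three edges below it, Pauli measurements alone force an error of at least $1/256$, however large the lattice. The central party sees the whole lattice once $d$ reaches about $L$, but this does not help, because it takes no part in the correlations around the boundary.

# 4 Conclusion

The communication distance needed for Pauli measurements on $n$-qubit graph states grows as $n/2$ in the worst case, and the ring is within one of the hardest graph. On rings, and on cluster states in two or more dimensions, allowing arbitrary measurements raises the required distance by at most two. The one-dimensional cluster state needs only a quarter of its diameter for Pauli measurements, so closing a chain into a ring asymptotically doubles the distance.

Two questions remain. We have not decided which of the two values in Theorem 4 is taken for general $n$. The larger one is correct for $n=5$ [8] and $n=6$ [7]. We also have no formula for $d(G)$ on an arbitrary graph. Lemmas 2 and 3 give the only obstructions needed for the graphs studied here, and it would be interesting to know whether graphs with many interlocking cycles have others.

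# Appendices

## A Proof of Lemma 3

Let $U$ be a set of three nodes that are pairwise more than $2d$ apart. We show that no exact model of distance $d$ exists.

First we extract a GHZ state on $U$. Up to local Clifford operations, measuring $Z$ at a node $v$ deletes it, while measuring $Y$ complements the edges among its neighbors and then deletes it [16]. One of the two resulting graphs is connected. Indeed, suppose deleting $v$ leaves several components. After complementation, neighbors of $v$ in different components are adjacent, so all neighbors of $v$ lie in one component. Every other node reaches one of them by a shortest path, whose edges are untouched.

Repeating this, we find Pauli measurements $M_j^0$ and outcomes $m_j$, for $j\notin U$, that leave $U$ in a state local-Clifford equivalent to the GHZ state. By the usual update rule, the stabilizer elements of this state are

$$(-1)^{\sigma(a)}\prod_{j\notin U}m_j^{\pi_j(a)}\;P(a)|_U , \tag{7}$$

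where $a$ ranges over the vectors with $P(a)_j\in\{I,M_j^0\}$ for all $j\notin U$. The map from $a$ to Eq. (7) is a homomorphism. Choose a three-dimensional subspace $L$ on which it is a bijection.

The GHZ stabilizer group has exactly three elements with a minus sign. Each Pauli matrix occurs twice at each qubit, so local Clifford operations preserve the parity of this count. The product of the $m_j$ in Eq. (7) is a character of $L$, so it equals $-1$ an even number of times. Hence

$$\sum_{a\in L}\sigma(a)=_2 1 . \tag{8}$$

Now fix the choices $M^0$ off $U$. Sum Eq. (2) over all 27 choices on $U$, and over all $a\in L\cap K_M$. Each $a\in L$ is counted a power of 3 times, so the right side is 1 by Eq. (8).

On the left, a node $j$ sees at most one node of $U$. Call it $u$, picking $u$ arbitrarily if $j$ sees none. Summing over the other two choices again gives odd multiplicities, so $j$ contributes

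$$\sum_{M_u}f_j\sum_{a\in L:\;P(a)_u\in\{I,M_u\}}\pi_j(a).$$

The inner sum runs over a subspace of dimension two, on which $\pi_j$ is linear, so it vanishes modulo 2. This gives $0=_21$. ∎

## B Proof of Theorem 3

By Lemma 3, we need only construct a model of distance $\tau=\tau(T)$. We use a theorem of Meir and Moon [17]. It states that the least number of balls of radius $\tau$ needed to cover a tree equals the largest number of nodes that are pairwise more than $2\tau$ apart.

So $T$ is covered by at most two such balls. If one suffices, every subtree has radius at most $\tau$, and Theorem 2 applies. Otherwise cut a middle edge $uv$ of the path between the two centers. This leaves subtrees $A\ni u$ and $B\ni v$. Each node is at least as close to the center on its own side as to the other, so both subtrees have radius at most $\tau$. Hence every connected subset $W$ of $A$ or of $B$ has $r(W)\le\tau$.

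Given $a$, let $a'$ and $a''$ be its restrictions to $A\cup\{v\}$ and to $B\cup\{u\}$. We claim that

$$\sigma(a)=_2\sigma(a')+\sigma(a''). \tag{9}$$

If $a_ua_v=0$, this is immediate from Eq. (1). If $a_ua_v=1$, the right side counts one extra edge and two extra nodes of odd degree, and these contributions cancel.

On $A$, the products $P(a)$ and $P(a')$ agree. By Eq. (9) and Lemma 1, it is therefore enough for $A$ to account for $\sigma(a')$, and likewise for $B$ to account for $\sigma(a'')$.

For $W\subseteq A$, let $K(W)$ be the space of vectors $b$ supported in $W\cup\{v\}$ with $P(b)_j\in\{I,M_j\}$ for all $j\in W$. Consider the corresponding Pauli products for the subgraph induced by $W\cup\{v\}$. They commute, and they commute node by node on $W$, so they also commute at $v$. They are thus submeasurements of a single setting, and $\sigma$ is linear on $K(W)$.

We prove by induction on $|W|$ that there are bits $f_j$, each depending only on choices in $W$ within distance $\tau$ of $j$, with

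$$\sum_{j\in W}\pi_j(b)f_j=_2\sigma(b)\qquad\text{for all } b\in K(W). \tag{10}$$

If $W$ is empty, then $\sigma(b)=0$.

If $W$ is disconnected, split $b$ among its components. Put $b_v$ with the component containing $u$, or with any component if $u\notin W$. No edge joins different parts, so both sides of Eq. (10) are additive.

If $W$ is connected, choose a node $x$ attaining $r(W)$, and use the bits already constructed for $W\setminus x$. Any $b\in K(W)$ with $\pi_x(b)=0$ lies in $K(W\setminus x)$. So the linear function

$$\sigma(b)+\sum_{j\in W\setminus x}\pi_j(b)f_j$$

vanishes on the kernel of $\pi_x$, and is therefore a multiple of $\pi_x$. Let $f_x$ be the multiplier. Node $x$ can compute it, since it sees all of $W$.

Taking $W=A$, and repeating the argument for $B$, gives Eq. (2). ∎

## C Proof of Lemma 4

At distance $n/2-1$, node $j$ sees every choice except the one at its antipode $\bar j=j+n/2$. Nodes that measure $Z$ will have $f_j=0$, so Eq. (2) reads $\sum_ja_jf_j=_2\sigma(a)$. The space $K_M$ is defined by the following equations:

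- $a_j=0$ at each $Z$;
- $a_{j-1}+a_{j+1}=_20$ at each $X$;
- $a_{j-1}+a_{j+1}=_2a_j$ at each $Y$.

A *block* consists of an arc $J$, possibly the whole ring, with choices $X$ or $Y$ on $J$ and $Z$ on the nodes bordering $J$, for which these equations have a nonzero solution supported in $J$. The space $K_M$ is the direct sum of the solution spaces of the blocks occurring in $M$, so we can treat each block separately.

Two consecutive entries determine a solution. Hence a nonzero solution has no two adjacent zeros in $J$. If $J$ is not the whole ring, the nonzero solution is unique and equals 1 at both ends of $J$. We call a block *short* if $|J|\le n-2$, *long* if $|J|\ge n-1$ and it has a unique nonzero solution, and *double* if its solution space has dimension two.

A short or long block is *active* if its solution has two adjacent ones. A double block is active if $\sigma$ is nonzero on it. On all other blocks $\sigma$ vanishes.

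We give each active block a node $j\in J$ and a bit. We then let $f_j$ be the sum of the bits of those blocks of $j$ that agree with everything $j$ sees. A bit therefore acts whenever its block occurs. It may also act in a setting $M$ that differs from the block only at $\bar j$, and we call this a *stray* action.

One observation controls stray actions. Suppose the block has a solution $a$ with $a_{\bar j}=1$, and let $a'\in K_M$ for such a setting $M$. The products $P(a)$ and $P(a')$ commute node by node away from $\bar j$, and hence also at $\bar j$. The two choices at $\bar j$ differ, so $P(a')_{\bar j}=I$. Consequently,

$$a'|_J\ \text{is a solution for the block, and } a'_{\bar j}=0. \tag{11}$$

We now choose the nodes.

1. **Long blocks.** The solution has no two adjacent zeros anywhere on the ring. So one of two adjacent ones can be chosen as $j$ with $a_{\bar j}=1$. By Eq. (11), $a'$ vanishes on $J$, so stray actions affect no constraint.

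2. **Short blocks.** One of two adjacent ones can be chosen as $j$ so that $\bar j$ is not a zero inside $J$. If $a_{\bar j}=1$, stray actions are again harmless. If $\bar j$ is neither in $J$ nor on its border, there are none. If $\bar j$ is on the border, a stray action can affect only a block whose arc strictly contains $J$ and which shares the other border. That block is short or long. Its solution extends $a$, so it is active. Whether the stray action occurs depends on that block alone.

3. **Double blocks.** The all-$X$ block is inactive, since its solutions are spanned by the two alternating vectors. So some node $i$ measures $Y$. Then $a_{i-1},a_i,a_{i+1}$ are the three nonzero linear functions on the solution space, and we can choose $j$ with $a_j=\sigma(a)$ throughout it. Some solution has $a_{\bar j}=1$, so Eq. (11) shows that a stray action can affect only a long block. It changes that block's parity by $a'_j=\sigma(a')$ times the bit, which is zero unless the long block is active.

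Finally, set the bits in the following order: short blocks by increasing length, then double blocks, then long blocks. Each active block receives stray actions only from earlier blocks, and double blocks receive none. So each bit can be chosen to satisfy the constraints of its own block. Inactive blocks are never disturbed. Thus Eq. (2) holds, and Lemma 1 completes the proof. ∎
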